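\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}

\def\tsec#1{\medskip{\noindent\bf #1}.}
\newcommand{\Uu}{\mathbb U}
\newcommand{\tU}{\widetilde{\mathbb U}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\cosk}{cosk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\colim}{colim}

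\title{Higher groupoids, imaginaries and exact amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a stable theory. We classify the solutions of an arbitrary independent
$n$-amalgamation problem, for every $n$ and with no assumption in lower dimensions, by
means of definable higher groupoids with finite homotopy groups. These groupoids separate
non-isomorphic solutions. They also define a higher algebraic closure, and the solutions
correspond bijectively to the coherent choices of such a closure for the sets in the
problem. As an application, we describe the imaginaries of a generic automorphism of $T$,
without assuming that $T$ eliminates groupoids.
\end{abstract}

\maketitle

By Shelah's finite equivalence relation theorem, the independent amalgams of two sets in a
stable theory are told apart by finite definable quotients. Once these quotients are
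counted in the algebraic closure, the amalgam is unique. Hrushovski \cite[\S4]{Hr} took the
next step. He showed that $3$-uniqueness, $4$-existence, and $3$-existence in the presence
of an automorphism are each equivalent to the elimination of definable groupoids with
finite automorphism groups. He asked for a version for larger $n$, based on higher
groupoids.

Goodrick, Kim and Kolesnikov studied the first dimension in which uniqueness fails. In
dimension $3$ the groupoid can be constructed explicitly and is abelian \cite{GK,GKK1}. In
general the first failure is witnessed by a polygroupoid, definable after adding a
predicate for a Morley sequence \cite{GKK2}; see also \cite{GKK3}, and \cite{PS} for
examples. Evans, Kirby and Zander \cite{EKZ}, following a sketch in \cite{Hr}, restore
amalgamation over $\acl(\emptyset)$ by adding finite covers. Definable higher groupoids
were used by Kamensky \cite{Kam} to generalize internality.

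Here we treat each amalgamation problem separately, whatever happens in lower dimensions.
The main result is Theorem \ref{main}. Its first part is a finite equivalence relation
theorem for every $n$: two solutions of an $n$-amalgamation problem that are not isomorphic
are separated by definable $(n-2)$-groupoids with finite homotopy groups. Its second part
determines all the solutions, and in particular decides whether there are any. The finite
higher groupoids over a set $B$ are classified by a profinite space $\Pi(B)$, whose
fundamental group is the Galois group of $B$. For a problem $(A_u: u\subsetneq[n])$ we
obtain a bijection
\[
\{\text{solutions up to isomorphism}\}\ \longrightarrow\
\pi_0\Big(\holim_{u\subsetneq[n]}\Pi(A_u)\Big).
\]
A point of $\Pi(B)$ plays the role of an algebraic closure of $B$. In this sense every
stable theory has existence and uniqueness of $n$-amalgamation, for all $n$ and over all
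bases.

Already for $n=3,4$ this says more than the equivalence in \cite{Hr}: it counts the
solutions of a given $3$-problem, and gives the exact obstruction for a given $4$-problem
(Corollary \ref{first}). It also lets us drop the elimination hypothesis from the
description in \cite{Hr} of the imaginaries of a generic automorphism $\si$. They are
generated by $\si$-conjugacy classes in finite groupoids, and their Galois group over an
algebraically closed $\si$-invariant set $B$ is the group of coinvariants of $\si$ on
$\pi_2\Pi(B)$ (Theorem \ref{sigma}).

The proof starts from a Morley sequence of models, which gives a higher groupoid whose
composition is defined only generically. One application of Kan's functor $\Ex$ \cite{Kan}
makes the composition total, in the spirit of Weil's group chunk theorem. We then
approximate the result by definable groupoids. The space $\Pi(B)$ is an instance of the
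profinite homotopy type of Artin and Mazur, in the form given by Lurie \cite{SAG} and
Hoyois \cite{Ho}. Groupoid imaginaries were related to Galois cohomology in \cite{Su}. The
possibility of a link between amalgamation and the higher homotopy groups of a theory is
raised, for the classifying space of the category of models, in \cite{CCY}.

\section{Preliminaries}

Throughout, $T=T^{eq}$ is complete and stable, and $\Uu$ is a monster model. Other models
and parameter sets are small. A \emph{$\star$-definable set} is a small cofiltered limit of
definable sets and maps. By saturation, such a limit is nonempty if all its terms are. We
refer to this as compactness.

\tsec{Independent families}
A \emph{simplicial complex} $\Si$ is a finite set of finite sets, its \emph{faces}, closed
under subsets. We write $\cP(\si)$ for the set of subsets of $\si$, $\partial\si$ for the
set of proper subsets, $*$ for the join, and $[n]=\{1,\dots,n\}$. The complex $\Si$ is a
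\emph{cone} with apex $x$ if $\si\cup\{x\}\in\Si$ for all $\si\in\Si$.

A \emph{family} on $\Si$ consists of algebraically closed sets $M_\si\subset\Uu$,
increasing with $\si$. For a subcomplex $\Si'$ let $M_{\Si'}$ be the union of the $M_\si$
with $\si\in\Si'$. The family is \emph{independent} if each $M_\si$ is independent from
$\bigcup_{\rho\not\supseteq\si}M_\rho$ over $M_{\partial\si}$. The next fact is from
Shelah's theory of stable systems \cite[XII.2.3, XII.2.5]{Sh}. Part (1) uses only symmetry
and transitivity of forking.

\begin{fact}\label{shelah}
\begin{enumerate}
\item A family is independent provided the faces can be listed, each after its proper
subsets, so that each $M_\si$ is independent over $M_{\partial\si}$ from the earlier sets.
In that case $M_{\Si_1}$ and $M_{\Si_2}$ are independent over $M_{\Si_1\cap\Si_2}$, for all
subcomplexes $\Si_1,\Si_2$.
\item Suppose the family is independent and all $M_\si$, including $M_\emptyset$, are
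models. Then for $\si\ne\emptyset$ the type of $\bigcup_{\rho\not\supseteq\si}M_\rho$ over
$M_\si$ is finitely satisfiable in $M_{\partial\si}$.
\end{enumerate}
\end{fact}

A \emph{diagram} on $\Si$ is a functor $A$ from $\Si$ to algebraically closed sets and
elementary maps, such that for each $\si$ the images of the $A_\tau$ ($\tau\subseteq\si$) in
$A_\si$ form an independent family. A \emph{realization} of $A$ is a compatible system of
elementary maps $A_\si\to\Uu$. It is a \emph{solution} if the images form an independent
family on $\Si$. Two solutions are \emph{isomorphic} if they differ by an automorphism of
$\Uu$.

An \emph{$n$-problem} is a diagram on $\partial[n]$. The problems of \cite{Hr} are the
\emph{closed} ones, in which $A_u$ is the algebraic closure of $A_\emptyset$ and the
$A_{\{i\}}$, $i\in u$. The theory has \emph{$n$-existence} (\emph{$n$-uniqueness}) if every
closed $n$-problem has at least (at most) one solution up to isomorphism.

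Call $x$ a \emph{model vertex} of a diagram if $A_\si$ is a model whenever $x\in\si$. The
following form of amalgamation over models is well known; cf.\ \cite{DKM}.

\begin{lem}\label{cone}
A diagram on a cone whose apex $x$ is a model vertex has at most one solution up to
isomorphism.
\end{lem}

\begin{proof}
Let $(M_\si)$ be the images in a solution. By Fact \ref{shelah}(1), the models
$M'_\tau=M_{\tau\cup\{x\}}$, $x\notin\tau$, form an independent family. List them in order
of $|\tau|$. Let $\tau\neq\emptyset$, let $E$ be the union of the models before $M'_\tau$,
and let $D=M'_{\partial\tau}$. Since $\acl(D)\subseteq M'_\tau$, Fact \ref{shelah}(2) gives
$\dcl(E)\cap\acl(D)=\dcl(D)$. Hence $\tp(M'_\tau/D)$ has a unique nonforking extension to
$E$. By induction, the diagram determines the type of the union.
\end{proof}

An \emph{expansion with pivot $x$} adds to a simplicial complex two new faces $\si$ and
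$\si\setminus\{x\}$, where $x\in\si$ and all other subsets of $\si$ are already present.
These other subsets form the \emph{horn}, which is a cone with apex $x$. A subcomplex
$\Si\subseteq\Si'$ is \emph{full} if it contains every face of $\Si'$ whose vertices lie in
$\Si$.

\begin{lem}\label{free}
Let $A$ be a diagram on $\Si'$. Suppose that $\Si'$ is obtained from a full subcomplex $\Si$
by expansions whose pivots are model vertices. Let $C$ be a small set. Then every
realization of $A|\Si$, independent or not, extends to $\Si'$ \emph{freely over $C$}: each
new set $M_\si$ is independent over $M_{\partial\si}$ from the union of $C$ and all sets
chosen before it.
\end{lem}

\begin{proof}
Consider the expansion adding $\si$ and $\tau=\si\setminus\{x\}$. By fullness, the faces of
the horn that lie in $\Si$ are the subsets of a single face of $\Si$, so they carry an
independent family. The remaining sets on the horn were chosen freely. So the family on the
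horn is independent. By Lemma \ref{cone} it has the same type as its copy inside $A_\si$.
We can therefore embed $A_\si$ compatibly, and make the image independent over the horn
from $C$ and everything chosen so far. Inside $A_\si$, the set $A_\tau$ is independent from
the horn over $A_{\partial\tau}$. By transitivity, $M_\tau$ and then $M_\si$ are chosen
freely.
\end{proof}

In particular the solution in Lemma \ref{cone} exists, since a cone is obtained from its
apex by expansions with the apex as pivot.

\tsec{Kan complexes}
We use $\Delta$-sets, that is, simplicial sets without degeneracies. A \emph{Kan complex} is
a $\Delta$-set in which every horn can be filled. We rely on the following theorem of Rourke
and Sanderson \cite[Theorem 5.3]{RS}.

\begin{fact}\label{rs}
Let $X$ be a Kan complex and $K\subseteq K'$ be $\Delta$-sets. A continuous map
$|K'|\to|X|$ that is simplicial on $K$ is homotopic, relative to $|K|$, to a simplicial map.
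\end{fact}

Thus, in a Kan complex, a map $\partial\Delta^{m+1}\to X$ has a filler if and only if it is
null-homotopic, and such maps represent all of $\pi_m$. Every simplex is the last face of
another. If $z$ is an $m$-simplex, $m\geq 1$, the fillers of $\partial z$ modulo homotopy
relative to the boundary are in bijection with $\pi_m$. A Kan complex can also be given
degeneracies \cite[\S5]{RS}.

The \emph{coskeleton} $\cosk_rX$ has as $m$-simplices the maps from the $r$-skeleton of
$\Delta^m$ to $X$. It depends only on the truncation $X_{\le r}$. If $X$ is Kan, so is
$\cosk_rX$. Its homotopy groups are those of $X$ below degree $r$, and vanish from degree
$r$ on.

The faces of the barycentric subdivision $\sd\Delta^m$ are the chains of nonempty faces of
$\Delta^m$, ordered by inclusion. It is a standard fact that $\sd\Delta^m$ is obtained by
expansions from the subdivision of any of its horns. The $m$-simplices of $\Ex X$ are the
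maps $\sd\Delta^m\to X$. The homeomorphisms $|\Delta^m|=|\sd\Delta^m|$ give a natural map
$|\Ex X|\to|X|$.

\section{Definable higher groupoids}

A $\Delta$-set is definable ($\star$-definable) over $B$ if each set of simplices and each
face map is. Its homotopy properties are those of its set of points in $\Uu$.

\begin{defn}
A \emph{finite $r$-groupoid} over $B$ is a $B$-definable Kan complex $G=\cosk_{r+1}G$ with
finitely many components and finite homotopy groups. A \emph{finite groupoid} is a finite
$r$-groupoid for some $r$.
\end{defn}

The sets of simplices may be infinite. The nerve of a definable equivalence relation with
finitely many classes is a finite $0$-groupoid. The nerve of a connected definable groupoid
with finite automorphism groups is a finite $1$-groupoid.

\tsec{Definable approximations}
Let $X$ be a $\star$-definable $\Delta$-set over $B$. An \emph{$r$-stage} of $X$ is a
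$B$-definable map from $X_{\le r}$ to a $B$-definable $\Delta$-set $D$ of dimension at most
$r$. The $r$-stages form a cofiltered category, with limit $X_{\le r}$. We say that $D'$
\emph{refines} $D$ if a map $D'\to D$ under $X_{\le r}$ is given. By compactness, a
relatively definable relation on $X_{\le r}$ is pulled back from some stage. A universal
statement about such relations that holds in $X$ holds in some stage, and then in all its
refinements.

We will use the following condition.
\begin{itemize}
\item[(G)] For each $m\ge1$ there is an $m$-simplex $z$ such that $\Aut(\Uu/B,\partial z)$ is
transitive on the homotopy classes of fillers of $\partial z$, while
$\Aut(\Uu/\acl(B,\partial z))$ fixes each class.
\end{itemize}
By an \emph{$r$-sphere} we mean a map from $\partial\Delta^{r+1}$.

\begin{lem}\label{subgroup}
Let $X$ be a connected $\star$-definable Kan complex over $B$ satisfying \textup{(G)}, and
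let $r\ge1$. Let $\Phi$ be a relatively definable set of $r$-spheres containing the
null-homotopic ones. Then $\pi=\pi_r(X)$ has a subgroup $\Lambda$ of finite index, invariant
under the action of $\pi_1(X)$, such that the set $F$ of spheres with class in $\Lambda$ is
relatively $B$-definable and contained in $\Phi$.
\end{lem}

\begin{proof}
Take $z$ as in (G), and identify $\pi$ with the set of homotopy classes of fillers of
$\partial z$. By Fact \ref{rs}, homotopy of fillers, free homotopy of spheres, and the graph
of the group law each amount to the extendability of a map to a fixed finite $\Delta$-set.
So they are type-definable. By (G), $\pi$ is bounded. Hence it is a compact Hausdorff group
in the logic topology, where a set is closed if its preimage is type-definable.

The orbit map from the Galois group of $B\cup\partial z$ to $\pi$ is continuous and onto. So
$\pi$ is homeomorphic to a coset space of a profinite group by a closed subgroup. It is
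therefore totally disconnected, and is a profinite group.

The set of classes freely homotopic to some sphere outside $\Phi$ is closed and omits $1$.
Choose an open subgroup $\Lambda_0$ disjoint from it. Let $\mathcal A$ be the group of
automorphisms of $\pi$ obtained by applying an element of $\Aut(\Uu/B)$ and returning to the
base point along a path. Put $\Lambda=\bigcap_{\alpha\in\mathcal A}\alpha\Lambda_0$. A class
lies outside $\Lambda$ exactly when some $B$-conjugate of a sphere representing it is freely
homotopic to an element of $\pi\setminus\Lambda_0$. This is a closed condition, so $\Lambda$
is open. Thus $F$ and its complement are both type-definable and $B$-invariant, and $F$ is
relatively $B$-definable.
\end{proof}

\begin{prop}\label{approx}
Let $X$ be a connected $\star$-definable Kan complex over $B$ satisfying \textup{(G)}. Then
every $r$-stage $D$ has a refinement $G$ such that $\cosk_rG$ is a connected finite
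groupoid.
\end{prop}

\begin{proof}
We use induction on $r$, and prove in addition:
\begin{itemize}
\item[$(\dagger)$] if $x\in G_r$, every filler in $D$ of the image of $\partial x$ lifts to a
filler of $\partial x$ in $G$.
\end{itemize}
For $r=0$ take $G=D$. Now let $D$ be an $(r+1)$-stage.

If $r\ge1$, apply Lemma \ref{subgroup} to the set $\Phi$ of $r$-spheres whose image has a
filler in $D$, and let $N$ be the index of $\Lambda$. For $r$-simplices $x,x'$ with the same
boundary, write $x\approx x'$ if their difference lies in $\Lambda$. To test this, choose a
horn $h$ of $\Delta^{r+1}$ such that the sphere $(h,x)$ has a filler, and ask whether
$(h,x')\in F$. So $\approx$ and its negation are type-definable over $B$, and $\approx$ is
relatively $B$-definable. If $r=0$, let $F$ consist of all $0$-spheres, let $\approx$ have one
class, and let $N=1$. In both cases the boundary of each $r$-simplex of $X$ has exactly $N$
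classes of fillers.

Call $x$ a \emph{completion} of a horn $h$ of $\Delta^{r+1}$ if $(h,x)$ is a sphere. The
following universal statements hold in $X_{\le r}$.
\begin{enumerate}
\item[(a)] The image in $D$ of a sphere in $F$ has a filler.
\item[(b)] On the fillers of any boundary, $\approx$ is an equivalence relation with at most
$N$ classes.
\item[(c)] If $x,x'$ are completions of $h$ and $(h,x)\in F$, then $(h,x')\in F$ if and only
if $x\approx x'$. Among $N$ pairwise inequivalent completions of $h$, one satisfies
$(h,x)\in F$.
\item[(d)] Given a map from the $r$-skeleton of $\Delta^{r+2}$, if the boundaries of all
facets but one lie in $F$, so does that of the remaining facet.
\end{enumerate}
For $r=0$, (a) holds because $X$ is connected. Statement (d) follows from the homotopy
addition theorem.

Choose an $r$-stage $D'$ refining $D_{\le r}$, on which $F$ and $\approx$ are defined and
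satisfy (a)--(d). Delete from $D'$ the $r$-simplices whose boundary does not have $N$
pairwise inequivalent fillers. This keeps the image of $X$. It also keeps all fillers of the
boundary of a surviving simplex. Apply the inductive hypothesis to the resulting stage, call
the refinement $G_{\le r}$, and pull $F$ and $\approx$ back to it. By $(\dagger)$, the
boundary of each $r$-simplex of $G$ has $N$ pairwise inequivalent fillers. Define
\[
G_{r+1}=\{(\beta,d):\ \beta\in F\text{ is an $r$-sphere of }G,\quad
d\in D_{r+1}\text{ fills the image of }\beta\}.
\]
This is an $(r+1)$-stage refining $D$, and it satisfies $(\dagger)$.

We check that $\cosk_{r+1}G$ is Kan. Horns of $\Delta^k$ with $k\le r$ are filled as in
$\cosk_rG$. A horn of $\Delta^{r+1}$ has a completion, since $\cosk_rG$ is Kan. So it has $N$
inequivalent completions, and is filled by (c) and (a). A horn of $\Delta^{r+2}$ is filled by
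(d) and (a). For $k>r+2$, a horn of $\Delta^k$ contains the whole $(r+1)$-skeleton.

The homotopy groups below degree $r$ are those of $\cosk_rG$, and those above degree $r$
vanish. Suppose $x\approx x'$, and choose an $(r+1)$-simplex with boundary $(h,x)$. By (c)
and (a), the sphere $(h,x')$ also has a filler. So $x$ and $x'$ are homotopic, and $\pi_r$
has at most $N$ elements.
\end{proof}

\section{Higher algebraic closure}

Let $\Def(B)$ be the category of $B$-definable sets, with finite jointly surjective families
as coverings. Let $\cX(B)$ be the $\infty$-topos of hypercomplete sheaves of spaces on it. A
model $M\supseteq B$ gives a point of $\cX(B)$. The stalk of a sheaf $F$ at $M$ is the
colimit of the spaces $F(D)$ over pairs $(D,a)$ with $a\in D(M)$. By Deligne's theorem,
equivalences can be tested on these stalks. A definable $\Delta$-set $D$ has a realization
$|D|\in\cX(B)$, with stalks $|D(M)|$.

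A space is \emph{$\pi$-finite} if it has finitely many components, and finitely many
nontrivial homotopy groups, all finite. We use the same letter for a space and the constant
sheaf it defines. The \emph{profinite shape} $\Pi(B)$ is the pro-object in $\pi$-finite
spaces such that
\[
\Map(\Pi(B),Q)=\Map_{\cX(B)}(1,Q)\qquad\text{for all $\pi$-finite }Q.
\]
An elementary map $B\to B'$ induces $\Pi(B')\to\Pi(B)$, functorially. When we speak of
points, paths or homotopy limits of the $\Pi(B)$, we mean those of the underlying spaces,
obtained by taking the limit of the pro-object. We write $\pi_k(B)$ for $\pi_k\Pi(B)$. A
sheaf is \emph{finite locally constant} if on some covering it becomes constant with
$\pi$-finite values.

We need three general results. See \cite[\S2]{Ho} or \cite[\S E.2]{SAG} for the first,
\cite[Appendix E]{SAG} for the second, and \cite[5.3.5.15]{HTT} for the third.

\begin{fact}\label{galois}
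\begin{enumerate}
\item The finite locally constant objects of a coherent $\infty$-topos form an
$\infty$-category equivalent to that of continuous local systems of $\pi$-finite spaces on
its profinite shape. The equivalence is natural with respect to pullback.
\item Homotopy groups commute with cofiltered limits of $\pi$-finite spaces.
\item A diagram of pro-objects indexed by a finite poset is a cofiltered limit of diagrams of
ordinary objects.
\end{enumerate}
\end{fact}

\begin{lem}\label{lc}
The finite locally constant objects of $\cX(B)$ are, up to equivalence, the realizations of
the finite groupoids over $B$.
\end{lem}

\begin{proof}
Let $G$ be a finite groupoid. A minimal subcomplex $K$ of $G(\Uu)$ has finitely many simplices
in each dimension. As $G$ is a coskeleton, a map $K\to G$ is given by a finite tuple. By Fact
\ref{rs}, the tuples giving weak equivalences form a nonempty $B$-definable set $E$. The map
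$|K|\times E\to|G|\times E$ is an equivalence on stalks, so $|G|$ is constant over $E$.

Conversely, a finite locally constant object $F$ is coherent and truncated
\cite[\S E.2]{SAG}. By coherence it has a hypercover by definable sets $G_m$. A hypercover of a
space by sets is a Kan complex of the same homotopy type. So $G$ is Kan and $|G|\simeq F$.
Replace $G$ by a sufficiently high coskeleton.
\end{proof}

\begin{lem}\label{low}
The space $\Pi(B)$ is connected, and $\pi_1(B)=\Aut(\acl(B)/B)$. If $B$ is a model, $\Pi(B)$ is
contractible.
\end{lem}

\begin{proof}
By elimination of imaginaries, the finite locally constant sheaves of sets are the finite
$B$-definable sets. These form the category of finite sets with a continuous action of
$\Aut(\acl(B)/B)$, which gives the first statement. If $B$ is a model, each pair $(D,a)$ with
$a\in D(B)$ receives a unique map from the one-point set. So the stalk at $B$ is the functor
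of global sections, and $\Map(1,Q)=Q$.
\end{proof}

An algebraic closure of $B$ amounts to a functorial assignment of a set of points to each
finite $B$-definable set. A point of $\Pi(B)$ assigns, in the same way, a space to each finite
groupoid over $B$. We think of it as a \emph{higher algebraic closure} of $B$.

Since $\Pi(\Uu)$ is contractible, an elementary map $j:B\to\Uu$ gives a point $x(j)$ of
$\Pi(B)$. The space it assigns to $G$ is $|G(\Uu)|$, with the parameters interpreted through
$j$. An automorphism $g$ of $\Uu$ gives a path from $x(j)$ to $x(gj)$, and transport along this
path is the action of $g$ on simplices.

\begin{lem}\label{acyclic}
Let $Y$ be a $\star$-definable $\Delta$-set over $B$, such that each $Y_m$ is the set of
elementary embeddings over $B$ of some model $N_m\supseteq B$ into $\Uu$. Let $Q$ be
$\pi$-finite, with no homotopy in degrees $\ge r$. Then the natural map
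\[
Q\longrightarrow\colim_D\ \Map_{\cX(B)}(|D|,Q)
\]
is an equivalence, where $D$ runs over the $r$-stages of $Y$.
\end{lem}

\begin{proof}
The space $\Map(|D|,Q)$ is a finite limit of the spaces $\Map(D_m,Q)$, $m\le r$, and finite
limits commute with filtered colimits. The $B$-definable maps from $Y_m$ to a definable set
correspond to the points of that set in $N_m$. So $\colim_D\Map(D_m,Q)$ is the stalk of $Q$ at
$N_m$, which is $Q$. The right-hand side is therefore the space of maps to $Q$ from the
$r$-skeleton of the $\Delta$-set with one simplex in each dimension. That $\Delta$-set is
contractible, so its $r$-skeleton is $(r-1)$-connected.
\end{proof}

\section{Exact amalgamation}

Fix an $n$-problem $A$. A \emph{system} of $\Delta$-sets on $A$ consists of $\Delta$-sets $G_u$,
definable or $\star$-definable over $A_u$, and commuting $A_u$-definable maps $G_u\to G_v$ for
$v\subseteq u\subsetneq[n]$. Each solution of $A$ turns it into a diagram of $\Delta$-sets in
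$\Uu$.

Let $\Delta(u)$ be the simplex with vertex set $[n]\setminus u$. A \emph{section} of $G$ in a
given solution is a family of simplices $s_u:\Delta(u)\to G_u$, such that for $v\subseteq u$ the
image of $s_u$ in $G_v$ is the face $s_v|\Delta(u)$. The existence of a section of a definable
system is expressed by one formula over $\bigcup_uA_u$.

For example, let $n=3$ and let $G_\emptyset$ be the nerve of a groupoid. Suppose the $A_{\{i\}}$
contain objects of it and the $A_{\{i,j\}}$ contain morphisms between these objects. For
$u\ne\emptyset$ let $G_u$ be the nerve of the groupoid of objects equipped with compatible
morphisms to the chosen objects indexed by $u$. Then $G$ has a section if and only if the
triangle of chosen morphisms commutes.

The homotopy limit of any diagram of spaces $(X_u)$ of this shape is the space of compatible
continuous maps $|\Delta(u)|\to X_u$. We write $\Gamma(G)$ for $\holim|G_u(\Uu)|$. Suppose the
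$G_u$ are Kan. Applying Fact \ref{rs} by descending induction on $u$, we see that every
component of $\Gamma(G)$ contains a section. In the same way, two sections lie in the same
component if and only if they extend compatibly to the triangulated prisms
$\Delta(u)\times[0,1]$. For definable $G$ this is a definable relation. Put
\[
L(A)=\holim_{u\subsetneq[n]}\Pi(A_u).
\]
A realization $S$ of $A$ gives a point $x(S)\in L(A)$. Let $E_S$ be the union of the images of
the $A_u$. Each $g\in\Aut(\Uu/E_S)$ gives a loop $\ell(g)\in\pi_1(L(A),x(S))$.

\begin{thm}\label{main}
Let $T$ be stable and let $A$ be any $n$-problem.
\begin{enumerate}
\item If $S$ and $S'$ are non-isomorphic solutions, some system of finite $(n-2)$-groupoids on
$A$ has a section in $S$ and none in $S'$.
\item The map $S\mapsto x(S)$ induces a bijection from the isomorphism classes of solutions onto
$\pi_0L(A)$. In particular, $A$ has a solution if and only if $L(A)\neq\emptyset$.
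\item For each solution $S$, the map $\ell:\Aut(\Uu/E_S)\to\pi_1(L(A),x(S))$ is onto.
\end{enumerate}
\end{thm}

\tsec{The groupoids of a solution}
Fix a solution $S$. Let $\mathcal O$ be the category of finite linear orders
$\{1,\dots,k\}$, $k\ge0$, and increasing injections. Suppose given a functor
$(u,k)\mapsto N_{u,k}$ from $\partial[n]\times\mathcal O$ to algebraically closed sets. Consider a
simplicial complex whose faces have the form $u\cup\lambda$, where $u\subsetneq[n]$ and $\lambda$
is a chain in a partially ordered set of \emph{auxiliary} vertices. On it we have the functor
$u\cup\lambda\mapsto N_{u,|\lambda|}$, which we also call $N$.

\begin{lem}\label{morley}
One can choose $N$ so that:
\begin{enumerate}
\item $N_{u,0}=A_u$, and $N_{u,k}$ is a model for $k>0$;
\item $N$ is a diagram on every complex as above;
\item for an auxiliary vertex $c$, the diagram $N$ on $\partial[n]*\cP(\{c\})$ has a solution
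$c^0$ extending $S$.
\end{enumerate}
\end{lem}

\begin{proof}
Introduce a further vertex $o$. Extend $S$ to an independent family on $\partial[n]*\cP(\{o\})$
by choosing models freely at the faces containing $o$. We define the sets at the faces
$u\cup\lambda$ and $u\cup\lambda\cup\{o\}$, for $|\lambda|=k>0$, by induction on $|u|+k$. The
earlier choices give a diagram on the cone $\partial(u\cup\lambda)*\cP(\{o\})$, with $o$ as a model
vertex. Take a solution of it. Let $N_{u,k}$ be a model containing the sets indexed by
$\partial(u\cup\lambda)$, and independent over them from the rest of the solution. At
$u\cup\lambda\cup\{o\}$ put any model containing all these sets. The arrows into $(u,k)$ correspond
to the subsets of $u\cup\lambda$, so this extends the functor. It satisfies (1) and (2).

For (3), solve the diagram on the cone $\partial[n]*\cP(\{o,c\})$. By Lemma \ref{cone} we may
assume that the solution extends the original family on $\partial[n]*\cP(\{o\})$. Now forget $o$.
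\end{proof}

Let $Y_u$ be the $\Delta$-set whose $m$-simplices are the realizations of $N$ on
$\cP(u)*\Delta^m$ over $A_u$. These are just the embeddings of the model $N_{u,m+1}$ over $A_u$.
Put $Z_u=\Ex Y_u$. The $m$-simplices of $Z_u$ are the realizations of $N$ on
$\cP(u)*\sd\Delta^m$ over $A_u$, independent or not. With the restriction maps, $Y$ and $Z$ are
$\star$-definable systems on $A$. The solution $c^0$ is a compatible family of vertices of the
$Z_u$, and so a point of $\Gamma(Z)$ in $S$.

For a complex $\Si$ with faces $u\cup\lambda$, let $\sd\Si$ be the result of subdividing in the
auxiliary direction only. Its faces are the sets $u\cup\mu$, where $u\in\Si$ and $\mu$ is a chain
of nonempty sets $\lambda$ with $u\cup\lambda\in\Si$. An expansion of $\Si$ with an auxiliary pivot
induces a sequence of expansions of $\sd\Si$ with auxiliary pivots, since a subdivided simplex is
obtained by expansions from a subdivided horn. All auxiliary vertices are model vertices, so
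Lemma \ref{free} is available.

\begin{lem}\label{kan}
Each $Z_u$ is a connected Kan complex satisfying \textup{(G)} over $A_u$.
\end{lem}

\begin{proof}
If $H$ is a horn of $\Delta^k$, then $\cP(u)*\sd H$ is full in $\cP(u)*\sd\Delta^k$. The latter is
obtained from it by expansions with auxiliary pivots, treating the $v\subseteq u$ in increasing
order. So by Lemma \ref{free} horns can be filled, freely over any given set $C$.

Let $m\ge0$. The complex $\cP(u)*\sd\Delta^m$ is a cone with the barycenter as apex. Let $z$ be a
solution of $N$ on it over $A_u$, and let $z_1$ be any filler of $\partial z$. Choose a simplex with
last face $z_1$, remove that face, and fill the horn again freely over $C$. The new last face $z'$
is homotopic to $z_1$. Its sets outside $\partial z$ were chosen freely. So $z'$ is a solution, and
it is independent from $C$ over $A_u\cup\partial z$. By Lemma \ref{cone}, $z'$ is conjugate to $z$
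over $A_u\cup\partial z$. This proves transitivity.

Suppose $z_2$ has the same type as $z_1$ over $\acl(A_u,\partial z)$. Take $C=z_1\cup z_2$. By
stationarity, $z_1$ and $z_2$ have the same type over $z'$. So $z_2$ too is homotopic to $z'$. This
completes the proof of (G). For $m=0$ it shows that $Z_u$ is connected, since all vertices have the
same type over the algebraically closed set $A_u$.
\end{proof}

An $r$-stage of a system is a compatible system of $r$-stages. An \emph{approximation} of $Z$ is a
definable map from $Z$ to a system of finite groupoids.

\begin{lem}\label{limit}
For each $r$-stage $D$ of $Z$ there is an approximation $G=\cosk_rG$ such that $G_{\le r}$ refines
$D$. Hence $Z$ is the cofiltered limit of its approximations.
\end{lem}

\begin{proof}
Define $G_u$ by induction on $u$. Apply Proposition \ref{approx} to the $r$-stage of $Z_u$ given by
the fiber product of $D_u$ and $\lim_{v\subsetneq u}(G_v)_{\le r}$ over $\lim_{v\subsetneq u}D_v$, and
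take the coskeleton. Maps into $r$-coskeleta extend uniquely to all dimensions.
\end{proof}

\begin{lem}\label{section}
Suppose $Z$ has a section $s$ in a solution $S'$. Then $S'$ is isomorphic to $S$. If $S'=S$, then
$s$ lies in the component of $gc^0$ in $\Gamma(Z)$, for some $g\in\Aut(\Uu/E_S)$.
\end{lem}

\begin{proof}
Regard the vertices of the simplices $\Delta(u)$ as auxiliary vertices, forming a second copy of
$[n]$. Let $\Si=\bigcup_u\cP(u)*\Delta(u)$. Then $s$ is a realization of $N$ on $\sd\Si$ extending
$S'$.

Let $\Si'=\Si*\cP(\{c\})$, where $c$ is a new last auxiliary vertex. It is obtained from $\Si$ by
the following expansions. Take the sets $u$ in increasing order. For each, pick a vertex $x$ of
$\Delta(u)$. Then add $u\cup\lambda\cup\{c\}$ and $u\cup\lambda\cup\{x,c\}$, as $\lambda$ runs in
increasing order through the faces of $\Delta(u)$ that omit $x$. Also, $\sd\Si$ is full in
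$\sd\Si'$. So $s$ extends freely to $\sd\Si'$ by Lemma \ref{free}.

The extension consists of compatible simplices $\Delta(u)*\cP(\{c\})\to Z_u$. They give a path in
$\Gamma(Z)$ from $s$ to the family $c'$ of their last vertices. Now $c'$ is a realization of $N$ on
the cone $\partial[n]*\cP(\{c\})$. It is a solution, since it extends $S'$ freely. By Lemma
\ref{cone}, $c'=gc^0$ for some $g\in\Aut(\Uu)$, and $g$ carries $S$ to $S'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) By Lemma \ref{section}, $Z$ has no section in $S'$. By Lemma \ref{limit} and compactness, some
approximation $G$ has none. It has one in $S$, because of $c^0$. Sections only involve simplices of
dimension at most $n-1$, so we may replace $G$ by $\cosk_{n-1}G$.

\smallskip
\emph{Injectivity in} (2). Consider, more generally, a system of sheaves $F_u\in\cX(A_u)$, with
homotopy coherent maps $F_u\to F_v|A_u$ for $v\subseteq u$. Suppose the $F_u$ are finite locally
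constant. By Fact \ref{galois}(1), each $y\in L(A)$ turns $F$ into a diagram of spaces. Its homotopy
limit $\Gamma_y(F)$ is a local system on $L(A)$, natural in $F$. By Lemma \ref{lc} this applies to a
system $G$ of finite groupoids. In that case $\Gamma_{x(S)}(G)$ is $\Gamma(G)$ computed in $S$, and
$\ell(g)$ acts on it as $g$ does. So if $x(S)$ and $x(S')$ lie in the same component, the same
systems have sections in $S$ and in $S'$. By (1) the two solutions are isomorphic.

\smallskip
(3) Let $\gamma\in\pi_1(L(A),x(S))$. For an approximation $G$, let $[c^0]\in\pi_0\Gamma(G)$ be the
component of the image of $c^0$. The sections of $G$ in the component $\gamma[c^0]$ form a nonempty
definable set, and these sets form an inverse system. By compactness, $Z$ has a section $s$ whose
image lies in $\gamma[c^0]$ for every $G$. Take $g$ as in Lemma \ref{section}. Then
$\delta=\ell(g)^{-1}\gamma$ fixes $[c^0]$ for every approximation $G$. We show that $\delta=1$.

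By Fact \ref{galois}(2) and (3), it suffices to show that $f_*\delta=1$ in $\pi_1(\holim Q_u)$,
whenever $f$ is a map from the diagram $(\Pi(A_u))$ to a diagram $(Q_u)$ of $\pi$-finite spaces. We
may regard $f$ as a map of systems of sheaves $1\to Q$. Choose $r$ so that no $Q_u$ has homotopy in
degrees $\ge r$.

Let $D$ be an $r$-stage of the system $Y$. The space of maps of systems $|D|\to Q$ is the finite
limit, over pairs $v\subseteq u$, of the spaces $\Map_{\cX(A_u)}(|D_u|,Q_v)$. Applying Lemma
\ref{acyclic} to each term, we get
\[
\holim_uQ_u\ \simeq\ \colim_D\ \Map(|D|,Q).
\]
So for some $D$, the restriction of $f$ to $|D|$ is homotopic to a constant $q\in\holim Q_u$. In
other words, $|D|$ maps to the system $F$ of homotopy fibers of $f$ over $q$. This system is finite
locally constant, and $\Gamma_y(F)$ is the space of paths from $f(y)$ to $q$.

Now $\Ex D$ is an $r$-stage of $Z$. Refine it to an approximation $G=\cosk_rG$. We obtain maps of
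systems
\[
|G_{\le r}|\longrightarrow|\Ex D|\longrightarrow|D|\longrightarrow F.
\]
The sheaf $|G_u|$ is the $(r-1)$-truncation of $|(G_u)_{\le r}|$, and $F_u$ is $(r-1)$-truncated. So
the composite extends to $|G|\to F$. As $\delta$ fixes an element of $\pi_0\Gamma(G)$, it fixes an
element of $\pi_0\Gamma_{x(S)}(F)$. But it acts on this set of homotopy classes of paths by
concatenation with $f_*\delta$. Hence $f_*\delta=1$.

\smallskip
\emph{Surjectivity in} (2). We use induction on $n$. The argument follows the passage from
uniqueness to existence in \cite[Lemma 4.1]{Hr}, with (3) as an extra input. For $n=1$, the space
$L(A)$ is connected.

Let $n>1$ and $w=[n-1]$. Consider the $(n-1)$-problems $A^0_u=A_u$ and $A^1_u=A_{u\cup\{n\}}$, for
$u\subsetneq w$. The complex $\partial[n]$ is the union of the cone $\partial w*\cP(\{n\})$ and of
$\cP(w)$, which meet in $\partial w$. So $L(A)$ is the homotopy fiber product
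\[
L(A^1)\times_{L(A^0)}\Pi(A_w).
\]
Take a point of it. By induction we may assume that its first coordinate is $x(S^1)$, for a
solution $S^1$ of $A^1$. Then $S^1$ is also a solution of $A$ on the cone. To see this, list $u$
just before $u\cup\{n\}$, and use transitivity as in Lemma \ref{free}. In particular $S^1$ restricts
to a solution $S^0$ of $A^0$. Put $E=E_{S^0}$.

As $\Pi(A_w)$ is connected, we may assume that the second coordinate is $x(j)$, for an embedding
$j:A_w\to\Uu$. The restriction of $j$ is a solution of $A^0$, whose point lies in the component of
$x(S^0)$. By injectivity, we may choose $j$ to extend $S^0$. Our point is now given by $x(S^1)$,
$x(j)$ and a loop $\gamma$ at $x(S^0)$.

For $g\in\Aut(\Uu/E)$, the union $S^1\cup gj$ is a realization of $A$. Its point lies in the
component given by $x(S^1)$, $x(j)$ and the loop $\ell(g)$. By (3) we can choose $g$ with
$\ell(g)=\gamma$. The map $\ell$ is trivial on $\Aut(\Uu/\acl E)$, since $\Pi(\acl E)$ is simply
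connected. So we can also arrange that $gj(A_w)$ is independent from $E_{S^1}$ over $E$. Then
$S^1\cup gj$ is a solution in the required component.
\end{proof}

\tsec{The first obstruction}
The hypothesis of the next corollary always holds for $m=2$, by Lemma \ref{low}. So it applies to
every $3$-problem and every $4$-problem.

\begin{cor}\label{first}
Let $m\ge2$, and let $A$ be an $n$-problem such that $\pi_k(A_u)=0$ for all $u$ and all $k<m$. If
$n\le m$, then $A$ has exactly one solution. For $n>m$ put
\[
C=\coker\Big(\bigoplus_{i=1}^n\pi_m(A_{\{i\}})\longrightarrow\pi_m(A_\emptyset)\Big).
\]
If $n=m+1$, the solutions form a torsor under $C$. If $n=m+2$, then $A$ determines an element of $C$
that vanishes if and only if $A$ has a solution.
\end{cor}

\begin{proof}
Choosing the maps $|\Delta(u)|\to\Pi(A_u)$ by descending induction on $u$ presents $L(A)$ as a tower
of fibrations. The fiber at $u$ is the space of fillers of a sphere of dimension $n-2-|u|$ in
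$\Pi(A_u)$. If nonempty, it is equivalent to $\Omega^{n-1-|u|}\Pi(A_u)$. For $n\le m$ all fibers are
nonempty and connected.

Let $n=m+1$. The fibers with $|u|\ge2$ are simply connected, and the fiber at $\{i\}$ is connected
with fundamental group $\pi_m(A_{\{i\}})$. The components of the last fiber form a torsor under
$\pi_m(A_\emptyset)$, on which these groups act through their images.

Let $n=m+2$. The fibers with $|u|\ge2$ are connected, and the components of the fiber at $\{i\}$ form
a torsor under $\pi_m(A_{\{i\}})$. Changing these choices changes the class of the final $m$-sphere
in $\Pi(A_\emptyset)$ by an arbitrary element of the sum of the images.
\end{proof}

Say that $T$ \emph{eliminates finite $r$-groupoids} if every finite $r$-groupoid over an
algebraically closed set $B$ is equivalent in $\cX(B)$ to a constant sheaf. Requiring all
obstructions to vanish gives the following statement. For $r=1$ it corresponds to the equivalence
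in \cite{Hr}.

\begin{cor}
For $r\ge1$ the following are equivalent: $n$-uniqueness for all $n\le r+2$; $n$-existence for all
$n\le r+3$; elimination of finite $r$-groupoids.
\end{cor}

\begin{proof}
The first two are equivalent by \cite[\S1]{GKK2}. Suppose $\pi_k(B)=0$ for all algebraically closed
$B$ and all $k\le r+1$. Then Corollary \ref{first} gives uniqueness. A finite $r$-groupoid of
homotopy type $K$ is classified by a map from $\Pi(B)$ to the classifying space of the
self-equivalences of $K$. That space is $(r+1)$-truncated, so the map is constant up to homotopy.

Otherwise let $m\le r+1$ be least such that $\pi_m(B)\ne0$ for some algebraically closed $B$. The
closed problem generated by $m+1$ models independent over $B$ has more than one solution, by
Corollary \ref{first}. A nontrivial finite quotient $C$ of $\pi_m(B)$ gives an essential map
$\Pi(B)\to K(C,m)$. Its homotopy fiber is a nonempty finite $(m-1)$-groupoid with no global section,
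and this is not constant.
\end{proof}

\section{Imaginaries of a generic automorphism}

From now on $\si$ denotes an automorphism. If it acts on an algebraically closed set $B$, let
$P(B)$ be the space of homotopy fixed points of $\si$ on $\Pi(B)$. A point of $P(B)$ is a point of
$\Pi(B)$ together with a path to its image under $\si$. Since $\Pi(B)$ is simply connected, the
fibration $P(B)\to\Pi(B)$ shows that $P(B)$ is connected and that
\[
\pi_1P(B)=\pi_2(B)_\si:=\pi_2(B)/(\si-1)\pi_2(B).
\]
This is a profinite abelian group. If $B$ is a model, $P(B)$ is contractible.

\begin{prop}\label{auto}
Let $A$ be an $n$-problem with compatible automorphisms $\si_u$ of the $A_u$. There is a solution
in which $\bigcup_u\si_u$ is elementary if and only if $\holim_uP(A_u)\ne\emptyset$.
\end{prop}

\begin{proof}
The union is elementary in $S$ exactly when $\si$ fixes the isomorphism class of $S$. The space
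$\holim P(A_u)$ is the space of homotopy fixed points on $L(A)$. It is nonempty exactly when $\si$
fixes a component of $L(A)$. Apply Theorem \ref{main}(2).
\end{proof}

Assume now that $T$ has quantifier elimination, and that the theory of models of $T$ with an
automorphism has a model companion $TA$. Let $\tU=(\Uu,\si)$ be a monster model of $TA$. Call an
algebraically closed set of $T$, with an elementary permutation, a \emph{$\si$-set}. We use the
following results of \cite{CP}. An isomorphism between $\si$-subsets of $\tU$ is elementary. A
$\si$-set extending a $\si$-subset of $\tU$ embeds into $\tU$ over it. The theory of $\tU$ is simple,
and independence of $\si$-subsets is independence in $T$.

Let $e$ be an imaginary of $\tU$, and let $B$ be the set of elements of $\Uu$ algebraic over $e$. The
proof of elimination of imaginaries in \cite[\S4]{Hr} begins by producing two representatives of
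$e$ that are independent over $B$. That step needs no hypothesis on groupoids, and gives
$e\in\acl^{eq}_{TA}(B)$. So it remains to describe $\acl^{eq}_{TA}(B)$ for a $\si$-subset $B$.

Let $G$ be an ordinary connected groupoid with finite automorphism groups, definable in $T$ over
$B$. Suppose $G$ and its conjugate $G^\si$ are given as full subgroupoids of a connected
$B$-definable groupoid. Consider pairs $(a,f)$, with $a$ an object of $G$ and $f:a\to\si(a)$ a
morphism. Identify $(a,f)$ with $(a',\si(h)fh^{-1})$ for each $h:a\to a'$. The quotient is a finite
set of imaginaries of $\tU$, definable over $B$. We call its elements \emph{$\si$-conjugacy classes}
over $B$.

\begin{thm}\label{sigma}
Let $B$ be a $\si$-subset of $\tU$. Then $\acl^{eq}_{TA}(B)$ is the definable closure of $B$ and the
$\si$-conjugacy classes over $B$. Its Galois group over $B$ is isomorphic to $\pi_2(B)_\si$.
\end{thm}

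\begin{proof}
The inclusion of $B$ in $\tU$ gives a point of $P(B)$, and automorphisms of $\tU$ over $B$ give loops
at this point. So we have a homomorphism
\[
\rho:\Aut(\tU/B)\longrightarrow\pi_1P(B)=\pi_2(B)_\si .
\]
We show that $\rho$ can be read off from the $\si$-conjugacy classes, that its kernel fixes
$\acl^{eq}_{TA}(B)$, and that it is onto. Together these prove the theorem.

A finite continuous quotient $C$ of $\pi_2(B)_\si$ gives a map $\Pi(B)\to K(C,2)$ that is invariant
under $\si$ up to homotopy. Fix such a homotopy. By Lemma \ref{lc}, the fiber of the map is
presented by a finite $1$-groupoid. Passing to its fundamental groupoid, we get an ordinary
connected $B$-definable groupoid $G$ with automorphism groups $C$. The homotopy gives an
equivalence of $G$ with $G^\si$. The resulting sheaf of morphisms from objects of $G$ to objects of
$G^\si$ is finite locally constant over the set of pairs of objects. So it is definable, by
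elimination of imaginaries. The $\si$-conjugacy classes are the components of the space of
homotopy fixed points on $G(\Uu)$. That space is the homotopy fiber of a point over the image of
the base point under
\[
P(B)\longrightarrow\Map(S^1,K(C,2)).
\]
The target is connected with fundamental group $C$. So the classes form a $C$-torsor, on which
$g\in\Aut(\tU/B)$ acts by the image of $\rho(g)$. Thus $\rho$ is continuous, and $\rho(g)=0$ if $g$
fixes all $\si$-conjugacy classes over $B$.

Fix a small model $M\prec\tU$ containing $B$. Suppose $B'$ is a $\si$-set with two equivariant
embeddings of $M$, agreeing on $B$. The connected space $P(B')$ maps to the homotopy fiber product
$P(M)\times_{P(B)}P(M)$, which is the loop space of $P(B)$. This defines an element
$h(B')\in\pi_2(B)_\si$. For $B_g=\acl(M\cup gM)$, with the embeddings $\mathrm{id}$ and $g$, we have
$h(B_g)=\rho(g)$.

Suppose $\rho(g)=0$. An automorphism fixing a model of $TA$ containing $B$ lies in the kernel of
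$\rho$, and fixes $\acl^{eq}_{TA}(B)$. Choose such a model independent from $M$ over $B$. Composing
$g$ with an automorphism over it, we may assume that $gM$ is independent from $M$ over $B$. Form the
$3$-problem with $A_\emptyset=B$, $A_{\{i\}}=M$ and $A_{\{i,j\}}=B_g$. Here the smaller index is
embedded by the identity and the larger by $g$. The three edges give the loop
$\rho(g)+\rho(g)-\rho(g)=0$ in $P(B)$. So $\holim P(A_u)\ne\emptyset$.

By Proposition \ref{auto}, there are elementary embeddings $j_1,j_2,j_3:M\to\tU$ over $B$, such that
each pair $(j_a,j_b)$ with $a<b$ has the type of $(\mathrm{id},g)$. Each $j_a$ permutes
$\acl^{eq}_{TA}(B)$. On this set $j_a^{-1}j_b=g$ for all $a<b$. So $g^2=g$ there, and $g$ fixes the
set pointwise.

Finally, take any $g$ with $gM$ independent from $M$ over $B$. Let $L=\Pi(M)\times_{\Pi(B)}\Pi(M)$ be
the space of the corresponding $2$-problem. It is connected, with fundamental group $\pi_2(B)$, and
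its space of homotopy fixed points is $P(M)\times_{P(B)}P(M)$. The class $h(B_g)$ is represented by
the point of $L$ given by the solution, together with the path given by $\si$. Replace $\si$ on $B_g$
by $\theta\si$, where $\theta\in\Aut(\Uu/M\cup gM)$. This changes the path by the loop $\ell(\theta)$.
By Theorem \ref{main}(3), every element of $\pi_2(B)_\si$ is therefore of the form
$h(B_g,\theta\si)$. Embed this $\si$-set into $\tU$ over $M$. Its image is $B_{g'}$ for some
$g'\in\Aut(\tU/B)$, and $\rho(g')$ is the given element.
\end{proof}

\tsec{Discussion}
The space $P(B)$ fibers over $\Pi(B)$ with fiber $\Omega\Pi(B)$. This accounts for the shift by one
dimension that is observed in \cite{Hr} when an automorphism is added. The definition of the
profinite shape makes sense for $TA$ as well. Theorem \ref{sigma} identifies its fundamental group
with that of $P(B)$. We have not compared the higher homotopy groups.

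\begin{problem}
Is the profinite shape of $TA$ over a $\si$-set $B$ equivalent to $P(B)$?
\end{problem}

\end{document}
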